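\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[mathscr]{eucal}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\msc}[1]{\mathscr{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\ms}[1]{\mathsf{#1}}
\newcommand{\M}{\overline{\mathscr{M}}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\lla}{\langle\!\langle}
\newcommand{\rra}{\rangle\!\rangle}

\numberwithin{equation}{section}
\title[The Feynman rule from a smooth master space]{The BCOV Feynman rule for one-parameter Calabi-Yau hypersurfaces from a smooth master space}
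\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Lei's theorem that the threefolds $Z_6\subset\P(1^4,2)$, $Z_8\subset\P(1^4,4)$, and $Z_{10}\subset\P(1^3,2,5)$ obey the BCOV Feynman rule, in all genera, with insertions, and in every gauge. The proof replaces Mixed-Spin-P fields by ordinary stable maps to a smooth quasi-projective hypersurface. It applies to the quintic without change and yields the Yamaguchi-Yau anomaly equations.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Historical overview}

Bershadsky, Cecotti, Ooguri, and Vafa~\cite{bcov} predicted that the genus $g$ Gromov-Witten potential of a Calabi-Yau threefold becomes a rational function once it is corrected by a graph sum built from lower genera. The following work is the most relevant to us.
\begin{itemize}
\item Yamaguchi and Yau~\cite{yy} recast the prediction, for the four hypersurfaces treated here, in terms of five generators and two differential equations.
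\item Chang, Guo, and Li~\cite{cgl2,cgl3} proved the Feynman rule for the quintic using Mixed-Spin-P (MSP) fields. Guo, Janda, and Ruan~\cite{gjr} approached finite generation and the anomaly equations through logarithmic gauged linear sigma models.
\item Lei~\cite{lei1,lei2} extended the MSP proof to $Z_6$, $Z_8$, and $Z_{10}$. The main theorem of~\cite{lei2} is the one we reprove.
\item Chang, Guo, You, and Zhang~\cite{cgyz} recently proved the conifold gap using the original MSP theory. Their argument also gives finite generation, starting from a weaker degree bound.
\item Within ordinary Gromov-Witten theory, Fan and Lee~\cite{fl} derived recursions for a hypersurface by localizing on a master space. Gu\'er\'e~\cite{guere} computed Hodge integrals on hypersurfaces using degenerations with smooth total space, built from chain polynomials.
\end{itemize}
We show that a construction of the last kind suffices for the full Feynman rule.

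\subsection{Setup and past work}

Let $\ba$ be one of $(1^5)$, $(1^4,2)$, $(1^4,4)$, $(1^3,2,5)$. Put $k=\sum a_i$, $W=\sum x_i^{k/a_i}$, and $Z=\{W=0\}\subset\P(\ba)$. Write $H$ for the hyperplane class, $p_k=\int_ZH^3=k/\prod a_i$, and $r=k^k/\prod a_i^{a_i}$. Define $I_0,I_1$ by
\[
C_d(H,z)=\frac{\prod_{m=1}^{kd}(kH+mz)}{\prod_i\prod_{m=1}^{a_id}(a_iH+mz)},\qquad
\sum_{d\ge0}q^dC_d(H,z)=I_0+I_1\frac Hz+\cdots .
\]
Cancelling common factors gives an identity of rational functions
\begin{equation}\label{eq:rec}
(H+dz)^4\,C_d=r\,\msc P\bigl(H+(d-1)z\bigr)\,C_{d-1},
\end{equation}
where
\[
\msc P(\theta)=\prod_m\Bigl(\theta+\frac mkz\Bigr)=\theta^4+2z\theta^3+(1+r_0)z^2\theta^2+r_0z^3\theta+r_1z^4 .
\]
For $k=5,6,8,10$, the index $m$ runs over $\{1,2,3,4\}$, $\{1,2,4,5\}$, $\{1,3,5,7\}$, $\{1,3,7,9\}$ respectively, and $r_0=\frac25,\frac{13}{36},\frac{11}{32},\frac3{10}$. With $D=q\frac d{dq}$, set
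\[
I_{11}=1+D\frac{I_1}{I_0},\quad A_m=\frac{D^mI_{11}}{I_{11}},\quad B_m=\frac{D^mI_0}{I_0},\quad Y=\frac1{1-rq},\quad X=1-Y,
\]
and abbreviate $A=A_1$, $B=B_1$. Note that $DX=-DY=XY$.

Let $F_g(Q)$ be the genus $g$ potential of $Z$, including the classical logarithmic terms when $g\le1$. For $2g-2+m>0$ put
\[
P_{g,m}=\frac{(p_kY)^{g-1}I_{11}^m}{I_0^{2g-2}}\Bigl(Q\frac d{dQ}\Bigr)^mF_g\Big|_{Q=qe^{I_1/I_0}} .
\]
We use the genus zero mirror theorem (Theorem~\ref{thm:mirror}) and two classical genus zero identities, the Yukawa coupling formula and the relation of~\cite{yy}:
\begin{equation}\label{eq:g0}
P_{0,3}=1,\qquad A_2=2B^2-2AB-4B_2-X(A+2B+r_0).
\end{equation}
Everything else that we quote is general theory: virtual localization~\cite{gp}, the standard properties of the $S$-operator and the ancestor-descendant relation~\cite{km,giv,cg}, and the $R$-matrix action~\cite{ppz}. No result about MSP fields is used.

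\subsection{Feynman rule}

Write $\Q[X]_d$ for the polynomials of degree at most $d$. Fix a \emph{gauge}, that is, elements $c_{11},c_{12}\in\Q[X]_1$, $c_2\in\Q[X]_2$, and $c_3\in\Q[X]_3$.

\begin{defn}
The \emph{propagators} are
\begin{gather*}
E_\psi=B+c_{11},\qquad E_{\varphi\varphi}=A+2B+c_{12},\qquad E_{\varphi\psi}=-B_2-c_{12}B+c_2,\\
E_{\psi\psi}=-B_3+(B-X)B_2-r_0BX+c_{12}B^2-2c_2B+c_3 .
\end{gather*}
\end{defn}

\begin{defn}
Let $2g-2+m+n>0$. If $2g-2+m>0$, put $P_{g,m,n}=P_{g,m}\prod_{i=0}^{n-1}(2g-2+m+i)$. Put $P_{1,0,n}=(n-1)!\,\bigl(\frac{\chi(Z)}{24}-1\bigr)$, and $P_{0,m,n}=0$ for $m\le2$. Let $f^{\bB}_{g,m,n}$ be the sum, weighted by $1/|\mathrm{Aut}|$, over stable graphs of genus $g$ with $m+n$ legs, decorated as follows in two symbols $\varphi,\psi$:
\begin{itemize}
\item the first $m$ legs carry $\varphi-E_\psi\psi$ and the others carry $\psi$;
\item edges carry $E_{\varphi\varphi}\,\varphi\otimes\varphi+E_{\varphi\psi}(\varphi\otimes\psi+\psi\otimes\varphi)+E_{\psi\psi}\,\psi\otimes\psi$;
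\item a vertex of genus $h$ sends $\varphi^{\otimes i}\otimes\psi^{\otimes j}$ to $P_{h,i,j}$.
\end{itemize}
\end{defn}

\begin{thm}[\cite{lei2}; \cite{cgl3} for $k=5$]\label{thm:B}
For every gauge and all $g,m,n$ with $2g-2+m+n>0$,
\[ f^{\bB}_{g,m,n}\in\Q[X]_{3g-3+m}. \]
\end{thm}

As in those papers, the theorem is deduced from a statement about a cohomological field theory (CohFT). Let $\Omega^Z$ be the Gromov-Witten CohFT of $Z$ at $Q=qe^{I_1/I_0}$, and set
\begin{gather*}
\bar\Omega^Z_{g,n}=(p_kY)^{g-1}I_0^{-(2g-2+n)}\Omega^Z_{g,n},\\
\varphi_0=I_0,\qquad\varphi_1=I_0I_{11}H,\qquad\varphi_2=\frac Y{I_0I_{11}}H^2,\qquad\varphi_3=\frac Y{I_0}H^3 .
\end{gather*}
Then $\bar\Omega^Z$ has unit $\varphi_0$ and pairing $(p_kY)^{-1}\int_Z$, for which $\varphi_i$ is dual to $\varphi_{3-i}$. Define operators $\mf a(z),\mf b(z)$ by
\begin{align*}
\mf a\varphi_1&=zE_\psi\varphi_0,&\mf b\varphi_2&=zE_{\varphi\varphi}\varphi_1+z^2E_{\varphi\psi}\varphi_0,\\
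\mf a\varphi_3&=zE_\psi\varphi_2,&\mf b\varphi_3&=-z^2E_{\varphi\psi}\varphi_1-z^3E_{\psi\psi}\varphi_0,
\end{align*}
and by zero on the other $\varphi_i$ and on $H^3(Z)$. Both are infinitesimally symplectic and square to zero. The product $R^{\bA}=e^{\mf a}e^{\mf b}$ is the A-model $R$-matrix of~\cite{cgl3,lei2}. Put $\Omega^{\bA}=R^{\bA}.\bar\Omega^Z$.

\begin{thm}\label{thm:A}
For every gauge, the correlators of $\Omega^{\bA}$ satisfy
\[ \langle\varphi_{j_1}\psi^{b_1},\dots,\varphi_{j_n}\psi^{b_n}\rangle^{\bA}_g\in\Q[X]_{3g-3+n-|\bb|}. \]
\end{thm}

Our proof uses the smooth variety
\[ M=\Bigl\{W(x)=\sum_{\alpha=1}^Nu_\alpha v_\alpha^k\Bigr\}\subset\P(\ba,1^N)\times\C^N, \]
on which a torus acts with fixed locus $Z$ and $N$ points. Its correlators are polynomials in $q$ by a dimension count, and localization relates them to $\Omega^{\bA}$ by one $R$-matrix. Read forwards, this relation bounds the pole at $q=1/r$. Read backwards, for a second choice of torus weights, it bounds the growth at $q=\infty$.

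This removes the MSP moduli stacks, cosection localization, the Landau-Ginzburg sector, and the results of~\cite{lei1}. It also removes the separate $[0]$ and $[1]$ theories, the special insertions, and the bootstrapping argument of~\cite{lei2}.

Several ideas are borrowed. From Chang, Guo, and Li~\cite{cgl2,cgl3} we take the use of many auxiliary coordinates weighted by roots of unity, the factoring out of $R^{\bA}$, induction on the leading graph, and the role of the string equation in passing to the B-model. The variety $M$ is chosen to have the same $I$-function as MSP theory. Smooth total spaces and chain polynomials are used in the manner of Gu\'er\'e~\cite{guere}.

\subsection{Anomaly equations}

The Feynman rule presents each $P_{g,m}$ as a polynomial in $A,B,B_2,B_3,X$.

\begin{cor}\label{cor:hae}
For $g\ge2$ these polynomials satisfy\footnote{The equations are printed in~\cite{lei2} with $P_{g_2,2}$ in the first and with the opposite sign on $\partial_{B_3}$ in the second. The calculation in \S\ref{sec:hae} gives the form stated here.}
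\begin{gather*}
-\partial_AP_g=\frac12\Bigl(P_{g-1,2}+\sum_{\substack{g_1+g_2=g\\ g_1,g_2>0}}P_{g_1,1}P_{g_2,1}\Bigr),\\
\Bigl(-2\partial_A+\partial_B+(A+2B)\partial_{B_2}+\bigl((B-X)(A+2B)-B_2-r_0X\bigr)\partial_{B_3}\Bigr)P_g=0 .
\end{gather*}
\end{cor}

\subsection{Outline}
\begin{itemize}
\item \S\ref{sec:M} bounds the degrees of the correlators of $M$ and expresses them through the fixed locus.
\item \S\ref{sec:A} proves Theorem~\ref{thm:A}.
\item \S\ref{sec:B} deduces Theorem~\ref{thm:B} from the string equation.
\item \S\ref{sec:hae} proves Corollary~\ref{cor:hae}.
\end{itemize}

\subsection{Conventions}\label{sub:conv}
\begin{itemize}
\item Degrees are complex degrees, and $|\bb|=\sum b_i$. The \emph{dimension} of a correlator $\int_{\M_{g,n}}\Omega_{g,n}(\gamma_1,\dots,\gamma_n)\prod\psi_i^{b_i}$ is $\delta=3g-3+n-|\bb|$. Correlators of negative dimension vanish.
\item A star denotes the adjoint, and $R^\dagger(z)=R(-z)^*$. Let $\Omega$ be a CohFT on $(V,\eta)$ with unit $\1$, and let $R(z)\colon(V,\eta)\to(V',\eta')$ be an invertible power series with $R^\dagger R=1$. Then $R.\Omega$ is the CohFT with unit $\1'=R(0)\1$ given by the sum over stable graphs with $\Omega$ at the vertices and
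\begin{equation}\label{eq:action}
R(\psi)^{-1}\gamma,\qquad\frac{\eta^{-1}-\bigl(R(\psi)^{-1}\otimes R(\psi')^{-1}\bigr)\eta'^{-1}}{\psi+\psi'},\qquad\psi\bigl(\1-R(\psi)^{-1}\1'\bigr)
\end{equation}
at the legs, at the edges, and at any number of extra legs which are then forgotten. This is a left action~\cite[\S2]{ppz}. It commutes with the rescaling $(\Omega_{g,n},\eta)\mapsto(\kappa^{g-1}\Omega_{g,n},\kappa^{-1}\eta)$.
\item In the three series~\eqref{eq:action}, we give the coefficients of $\psi^m$, $\psi^i\psi'^j$, and $\psi^{m+1}$ the \emph{orders} $m$, $i+j+1$, and $m$. Edges and extra legs have positive order. A coefficient of order $m$ depends only on $R$ modulo $z^{m+1}$. In each term of a correlator of $R.\Omega$ of dimension $\delta$, the dimensions $\delta_v$ of the vertex correlators satisfy
\begin{equation}\label{eq:count}
\sum_v\delta_v+(\text{total order})=\delta .
\end{equation}
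\item State spaces include $H^3(Z)$. Every $R$-matrix below is the identity there, so only even classes occur in our graph sums. Bases and matrix entries refer to the even part.
\end{itemize}

\section{The master space}\label{sec:M}

\subsection{Polynomiality of the master theory}

Let $N\ge4$ and let $M$ be as above, where $[x:v]$ are the coordinates on $\P(\ba,1^N)$ and $u$ those on $\C^N$. The orbifold points of $\P(\ba,1^N)$ have $v=0$ and $W\ne0$, so $M$ avoids them. The equation of $M$ has nonzero $u_\alpha$-derivative where $v_\alpha\ne0$, and nonzero $x$-derivative where $x\neq0$. Thus $M$ is a smooth variety of dimension $2N+3$, projective over $\C^N$, with $c_1(M)=Nc_1(\msc O(1))$.

Let $\T=(\C^\times)^N$ scale $v_\alpha$ with weight $t_\alpha$ and $u_\alpha$ with weight $-kt_\alpha$. The fixed locus is $F=Z\sqcup\{\pt_1,\dots,\pt_N\}$, where $\pt_\alpha$ is the $v_\alpha$-coordinate point over $u=0$. The normal bundle of $Z$ has Chern roots $H+t_\alpha$ and $-kt_\alpha$. The tangent weights at $\pt_\alpha$ are $-a_it_\alpha$, together with $t_\beta-t_\alpha$ and $-kt_\beta$ for $\beta\ne\alpha$.

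Let $p$ be the equivariant hyperplane class, so that $p|_Z=H$ and $p|_{\pt_\alpha}=-t_\alpha$. Put
\[ \Phi(p)=\prod_\alpha(p+t_\alpha),\qquad\ms e=\prod_\alpha(-kt_\alpha). \]
Let $\Omega^M$ be the equivariant Gromov-Witten CohFT of $M$, with $q$ recording the degree against $\msc O(1)$. Its state space is $\msc H=H^*(F)\otimes\C(t_1,\dots,t_N)$. The even part has basis $1,p,\dots,p^{N+3}$ and relation $p^4\Phi(p)=0$. The pairing is given by
\begin{equation}\label{eq:pairing}
\ms e\cdot(p^i,p^j)=\int_{\P(\ba,1^N)}kp^{i+j+1}.
\end{equation}
This is a symmetric polynomial in $t$, equal to $0$ for $i+j<N+3$ and to $p_k$ for $i+j=N+3$.

\begin{lem}\label{lem:poly}
The coefficient of $q^d$ in $\ms e\cdot\Omega^M_{g,n}(p^{j_1},\dots,p^{j_n})$ lies in $H^*(\M_{g,n})[t_1,\dots,t_N]$. It is symmetric in $t$ and homogeneous of degree $3g-3+|\bj|+N(2g-1-d)$. In particular it vanishes for large $d$.
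\end{lem}

\begin{proof}
The function $u$ is constant on every stable map, which gives a proper morphism $\M_{g,n}(M,d)\to\M_{g,n}\times\C^N$. The class in question is the equivariant pushforward of the virtual class capped with the insertions. The virtual dimension is $2N(1-g)+Nd+n$, which gives the degree. Symmetry comes from permuting the pairs $(u_\alpha,v_\alpha)$.
\end{proof}

For large $N$ this gives roughly $d\le2g-1$, and we will need $d\le g-1$. Special weights provide the improvement.

\begin{defn}
Let $N=\nu\ell$ with $\nu\ge4$ and $\ell\geq1$. Index the coordinates by pairs $(a,i)$ with $a\in\Z/\nu$ and $1\le i\le\ell$. The \emph{weights of type $(\nu,\ell)$} are the numbers
\[ t_{a,i}=e^{2\pi\sqrt{-1}\,a/\nu}(1-k)^{i-1}t_0, \]
where $t_0\in\C$ is chosen so that their product is $1$.
\end{defn}

These weights are distinct and nonzero, and multiplication by a $\nu$-th root of unity permutes them. Hence:
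\begin{itemize}
\item[$(*)$] every symmetric homogeneous polynomial in the $t_\alpha$, or in the $t_\alpha^{-1}$, of degree strictly between $0$ and $\nu$ vanishes at these weights.
\end{itemize}

\begin{lem}\label{lem:chain}
At weights of type $(\nu,\ell)$, the coefficient of $q^d$ in $\Omega^M_{g,n}(p^{j_1},\dots,p^{j_n})$ vanishes unless
\[ Nd\le(N+3)(g-1)+|\bj|+\nu g . \]
\end{lem}

\begin{proof}
Let $\T'\subset\T$ be the rank $\nu$ subtorus on which $t_{a,i+1}=(1-k)t_{a,i}$. Our weights lie in its Lie algebra, so we may work $\T'$-equivariantly. The polynomial $W'=\sum_a\sum_{i<\ell}v_{a,i}^{k-1}v_{a,i+1}$ is $\T'$-invariant. For $s\in\C$ the hypersurfaces
\[ M_s=\Bigl\{W(x)+sW'(v)=\sum_\alpha u_\alpha v_\alpha^k\Bigr\} \]
are smooth for the same reason as $M$, and they form a family projective over $\C\times\C^N$. By deformation invariance we may replace $M$ with $M_1$.

Let $M'\subset M_1$ be cut out by $u_{a,i}=0$ for all $i<\ell$. Thus
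\[ M'=\Bigl\{W(x)+W'(v)=\sum_au_{a,\ell}v_{a,\ell}^k\Bigr\}\subset\P(\ba,1^N)\times\C^\nu . \]
At a singular point of $M'$, the $x$- and $u$-derivatives give $x=0$ and $v_{a,\ell}=0$. The derivatives in $v_{a,\ell},v_{a,\ell-1},\dots,v_{a,2}$ then give $v_{a,\ell-1}=\dots=v_{a,1}=0$ in turn. This is impossible, so $M'$ is smooth, of dimension $N+3+\nu$.

Every $u_\alpha$ has nonzero $\T'$-weight. Therefore $M_1$ and $M'$ have the same $\T'$-fixed stable maps, and the two obstruction theories differ by the moving complex $R\pi_*\msc O\otimes\C^{N-\nu}$. By virtual localization, the classes of $M_1$ are those of $M'$ divided by the Euler class of this complex, which is pulled back from $\M_{g,n}$. Finally, push forward to $\M_{g,n}\times\C^\nu$ as in Lemma~\ref{lem:poly}. The class of $M'$ has codimension
\[ (3g-3+n+\nu)-\bigl((N+\nu)(1-g)+Nd+n-|\bj|\bigr), \]
and it vanishes if this number is negative.
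\end{proof}

\subsection{Genus zero theory}

Let $*$ be the small quantum product of $M$, and put $\nabla=zD+p*$.

\begin{lem}\label{lem:powers}
For $0\le j\le N+3$, the vectors $\nabla^j1$ are related to the $p^j$ by a unitriangular matrix over $\C[t,q,z]$. At weights of type $(\nu,\ell)$ there are constants $\lambda_j,\lambda_{j,m}$ such that
\[ p^{*j}=p^j+\lambda_jq\,p^{j-N},\qquad\nabla^j1=p^{*j}+q\sum_{m\ge1}\lambda_{j,m}z^mp^{j-N-m}, \]
where negative powers of $p$ are omitted.
\end{lem}

\begin{proof}
By~\eqref{eq:pairing} and Lemma~\ref{lem:poly}, the matrix of $p*$ is polynomial in $q$ and $t$ and symmetric in $t$. It is homogeneous when $\deg q=N$. So $p^{*j}$ and $\nabla^j1$ are homogeneous of degree $j<2N$. They equal $p^j$ at $q=0$ and agree with each other at $z=0$. Their $q$-coefficients have degree $j-N\le3$, so by $(*)$ the terms involving $t$ vanish at our weights.
\end{proof}

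We equip $F$ with its Gromov-Witten theory twisted by $1/e_\T(R\pi_*f^*N_{F/M})$. For an even class $\tau\in q\msc H[[q]]$, let $\Omega^{F,\tau}$ be this CohFT shifted by $\tau$. Let $\lla\cdots\rra_\tau$ denote its genus zero descendant correlators, summed over additional insertions of $\tau$. The operators $S_\tau$ and $S^M$ are defined by
\[
(S_\tau(z)a,b)=(a,b)+\lla\tfrac a{z-\psi},b\rra_\tau,\qquad(S^M(z)a,b)=(a,b)+\langle\tfrac a{z-\psi},b\rangle^M_{0,2}.
\]
Each $q$-coefficient of $S_\tau$ is a polynomial in $z^{-1}$. Each $q$-coefficient of $S^M$ is rational in $z$, and we expand it at $z=0$. We recall the standard identities~\cite{giv,cg}
\begin{gather}
(z+w)\lla\tfrac a{z-\psi},\tfrac b{w-\psi}\rra_\tau=(S_\tau(z)a,S_\tau(w)b)-(a,b),\label{eq:two}\\
(zD+p)\circ S_\tau^*=S_\tau^*\circ\nabla^F,\qquad\text{where }\nabla^F=zD+(p+D\tau)*_\tau .\label{eq:qde}
\end{gather}
They also hold for $M$, with $S^M$ and $\nabla$ in place of $S_\tau$ and $\nabla^F$. Taking $w=-z$ shows that both operators are symplectic. Write $J(z)=S^M(z)^*1$.

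\begin{thm}[Genus zero mirror theorem~\cite{ccit}]\label{thm:mirror}
We have
\[ J(z)=\sum_{d\ge0}q^d\frac{C_d(p,z)}{\prod_{m=1}^d\Phi(p+mz)} . \]
If $S^Z$ is the operator of the untwisted theory of $Z$ at $HI_1/I_0$, then $S^Z(z)^*\varphi_0=\sum_dq^dC_d(H,z)$.
\end{thm}

This is the mirror theorem for the line bundle $\msc O(k)$, which is convex because it is nef and pulled back from the coarse space. In genus zero the factor $\C^N$ only divides invariants and pairing by $\ms e$. There is no mirror map for $M$ because $N\ge2$. By~\eqref{eq:rec} and~\eqref{eq:qde}, the theorem gives
\begin{equation}\label{eq:pf}
\bigl(\nabla^4\Phi(\nabla)-rq\,\msc P(\nabla)\bigr)1=0 .
\end{equation}

\subsection{Localization as an $R$-matrix action}

The next theorem is Givental's formula~\cite{giv} for $M$. Since $F$ is not finite, we include a proof. It follows the argument used in~\cite[\S3]{cgt} and~\cite[\S3]{cgl2}.

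\begin{thm}\label{thm:loc}
There is a unique $\tau$ for which $S_\tau(-z)J(z)$ has no $z^{-1}$ term. For this $\tau$, the operator $R=S^MS_\tau^{-1}=1+O(q)$ is a power series in $z$ and is the identity on $H^3(Z)$. It satisfies
\begin{equation}\label{eq:intertwine}
R^\dagger R=1,\qquad R^*\circ\nabla=\nabla^F\circ R^* .
\end{equation}
The CohFT $\Omega^M$ is the graph sum with vertices $\Omega^{F,\tau}$ and decorations~\eqref{eq:action}, where $\1=\1'=1$. All of this can be specialized to any distinct nonzero weights.
\end{thm}

Here the extra legs have a term linear in $\psi$, and the sum converges $q$-adically.

\begin{proof}
\emph{Step 1: fixed loci.} A fixed stable map lies over $u=0$. Each component either maps to $F$ or is an \emph{edge}, meaning a cover of the closure of a one-dimensional orbit, branched at the two ends. These orbits join $\pt_\alpha$ to some $\pt_\beta$ or to a point of $Z$. So the edges of a given type are parametrized by a finite gerbe over a point or over $Z$. The tangent weight of an edge at $Z$ is a positive multiple of some $t_\alpha$, and at $\pt_\alpha$ it has negative $t_\alpha$-coefficient. Hence no node on an edge can be smoothed within the fixed locus, and the formula of~\cite{gp} is the usual sum over decorated graphs.

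We need only the shape of that sum. A stable vertex carries the twisted virtual class of $F$. Each flag at it inserts $1/(\omega-\psi)$, where $\omega$ is the tangent class of the edge. A marking at the end of an edge has $\psi=-\omega$. All other factors are even classes attached to single edges or unstable vertices.

\emph{Step 2: stabilization.} Forget the degrees in a localization graph and stabilize it. The contracted parts are genus zero trees of three kinds. We sum each kind and regard the result as an insertion at the surviving vertices:
\begin{itemize}
\item unmarked trees give a vector $\epsilon(\psi)=O(q)$;
\item trees leading to a marking with insertion $\gamma$, including the empty tree, give a vector $\ms K(\psi)\gamma$;
\item trees connecting two surviving flags give a bivector $\ms E(\psi,\psi')$.
\end{itemize}
These power series do not depend on the rest of the graph. Every edge has an end at an isolated point, so $\ms K\gamma=\gamma$ for odd $\gamma$.

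Write $[\,\cdot\,]_+$ for the part with nonnegative powers of $z$. Since $\epsilon=O(q)$, the equation $\tau=[S_\tau\epsilon]_+(0)$ has a unique solution. Fix it, and put $S=S_\tau$ and $T=[S(\epsilon-\tau)]_+$. The equation says that $T(0)=0$.

The ancestor-descendant relation (\cite{km}, \cite[Appendix 2]{cg}) says that, after summing over insertions of $\tau$, a descendant insertion $f(\psi)$ equals the ancestor insertion $[Sf]_+(\psi)$. Apply it after splitting $\epsilon=\tau+(\epsilon-\tau)$. Then $\Omega^M$ becomes the stable graph sum with vertices $\Omega^{F,\tau}$, extra legs $T$, and legs and edges
\[ \ms R=[S\ms K]_+,\qquad\ms V=[(S(z)\otimes S(w))\ms E(z,w)]_+ . \]
The same relation shows that $\lla f,f'\rra_\epsilon=\lla f,f'\rra_\tau$. Indeed, a term with $s\ge1$ copies of $T$ contains at least $s$ ancestor classes on $\M_{0,s+2}$, so it vanishes.

\emph{Step 3: identification of $\ms R$, $\ms V$, and $T$.} We localize the genus zero invariants of $M$ with one or two markings. Suppose a tree with series $f(\psi)$ is attached to a vertex that carries the marking $a/(z-\psi)$. This vertex is either unstable, or stable with any number of unmarked trees. The two cases add up to
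\begin{equation}\label{eq:cap}
(a,f(-z))+\lla\tfrac a{z-\psi},f(\psi)\rra_\tau=\bigl(S(z)a,[Sf]_+(-z)\bigr).
\end{equation}
The equality follows by dividing~\eqref{eq:two} by $z+w$ and expanding at $w=\infty$.

Taking $f=\ms K\gamma$ gives $S^M(z)^*=S(z)^*\ms R(-z)$. So $R=\ms R^\dagger$ is a power series. It is symplectic because $S^M$ and $S$ are, and therefore $\ms R=R^{-1}$. It is the identity on odd classes, and~\eqref{eq:qde} gives~\eqref{eq:intertwine}.

Now put descendants at both markings. Either the markings lie on one vertex, or their vertices are joined by a tree of the third kind. Applying~\eqref{eq:cap} at both ends gives
\[
\langle\tfrac a{z-\psi},\tfrac b{w-\psi}\rangle^M_{0,2}=\lla\tfrac a{z-\psi},\tfrac b{w-\psi}\rra_\tau+\bigl(S(z)a\otimes S(w)b,\ms V(-z,-w)\bigr).
\]
By~\eqref{eq:two} for $M$ and for $F$, this says that $\ms V$ is the edge term in~\eqref{eq:action}.

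By the string equation, $(zJ(z)-z,a)=\langle\frac a{z-\psi}\rangle^M_{0,1}$. A marking on a stable vertex contributes only negative powers of $z$, so $[-zJ(-z)]_+=\epsilon(z)-z$. Since $[zS1]_+=z+\tau$, we obtain
\[ T(z)=z-[zS(z)J(-z)]_+ . \]
This formula holds for any $\tau$, so the condition $T(0)=0$ is the one in the statement. For our $\tau$ it reads $T=z(1-R^{-1}1)$.

\emph{Step 4: specialization.} The twisted theory of $F$ and the expansion of $J$ have only $t_\alpha$ and $t_\alpha-t_\beta$ in their denominators. The same then holds for $\epsilon$, for $\tau$, and for $R^*1=S(-z)J(z)$. It holds for all of $R$ by~\eqref{eq:intertwine} and Lemma~\ref{lem:powers}.
\end{proof}

\section{The A-model Feynman rule}\label{sec:A}

In this section the weights have type $(\nu,\ell)$, and $L=(1-rq)^{1/N}$. Thus
\[ Y=L^{-N},\qquad rq=-L^NX,\qquad DL=XL/N . \]

\subsection{Factorization of the master theory}

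\begin{lem}\label{lem:Zblock}
The twisted theory of $Z$ in genus $g$ is $\ms e^{g-1}$ times the untwisted one. Moreover $\tau|_Z=HI_1/I_0$, and $R^*1|_Z=\varphi_0+O(z^{\nu-3})$.
\end{lem}

\begin{proof}
By $(*)$ and $\prod t_\alpha=1$, the twisting class is $\ms e^{g-1}$ plus classes of degree at least $\nu$. It is pulled back, together with the virtual class, from the moduli space with the fewest possible markings. That space has virtual dimension at most $3<\nu$, which proves the first claim.

Next, $(*)$ gives $\Phi(p)=1+O(p^\nu)$. So $J|_Z$ differs from $S^Z(z)^*\varphi_0$ by terms of total degree at least $\nu$ in $H$ and $z$. As $S^Z$ preserves total degree,
\[ S^Z(-z)J(z)|_Z=\varphi_0+O(z^{\nu-3}). \]
This has no $z^{-1}$ term. The other two claims now follow from Theorem~\ref{thm:loc}, whose condition on $\tau$ is imposed separately on each component of $F$.
\end{proof}

In particular, $R(0)^{-1}1$ is a scalar on each component of $F$, and on $Z$ this scalar is $I_0$. On a component where the scalar is $c$, the linear part of the extra legs is $(1-c)\psi$. By the dilaton equation, summing over these insertions multiplies $\Omega^{F,\tau}_{g,n}$ by $c^{-(2g-2+n)}$. The result is a CohFT with unit $c$, on which $R$ acts as in \S\ref{sub:conv}.

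Rescale all theories by $\kappa=p_kL^{-N-3}/\ms e$, and mark the results with a hat. The summand belonging to $Z$ becomes $L^{3-3g}\bar\Omega^Z$. Hence
\begin{equation}\label{eq:master}
\hat\Omega^M=\tilde R.\Bigl(\hat\Omega^{\bA}\oplus\bigoplus_\alpha\hat\Omega^{\pt_\alpha}\Bigr),\qquad\tilde R=R\,(R^{\bA}\oplus1)^{-1},\qquad\hat\Omega^{\bA}_{g,n}=L^{3-3g}\Omega^{\bA}_{g,n}.
\end{equation}
We use the bases
\[ \bar p_j=L^{-j}p^{*j}\quad(0\le j\le N+3)\qquad\text{and}\qquad\bar\varphi_i=L^{-i}\varphi_i,\quad\bar1_\alpha=L^{-(N+3)/2}1_{\pt_\alpha} \]
in the target and source of $\tilde R$. The rescaled pairing has a constant matrix in the second basis.

Since $Z$ is a Calabi-Yau threefold, a correlator of $\bar\Omega^Z$ with insertions $\varphi_{j_i}\psi^{b_i}$ vanishes unless
\begin{equation}\label{eq:hom}
|\bj|+|\bb|=n .
\end{equation}
This property survives the action of $e^{s\mf a}$ and $e^{s\mf b}$ for any scalar $s$. Indeed, these operators preserve total degree, have edge terms of degree $2$, and fix the unit. So a nonzero correlator $f$ of $\Omega^{\bA}$ has dimension $\delta=3g-3+|\bj|$. The corresponding correlator of $\hat\Omega^{\bA}$, with insertions $\bar\varphi_{j_i}\psi^{b_i}$, is therefore $L^{-\delta}f$.

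\subsection{Entries of the $R$-matrix}

Consider the ring
\[ \Lambda=\Bigl\{\sum_{m\ge0}h_mz^m:\ h_m\in\C[L^{-1}],\ \deg h_m\le(N+1)m\Bigr\}. \]
It contains $(z/L)^m\,\Q[X]_m$. It is preserved by $L^{-1}zD$, because
\begin{equation}\label{eq:DL}
L^{-1}zD(L^s)=\frac sN\cdot\frac{zX}L\cdot L^s .
\end{equation}
Call a $\Lambda$-module \emph{stable} if it is preserved by $L^{-1}\nabla^F$. Put $\omega_i=R^{\bA}(z)^*\varphi_i$.

\begin{lem}\label{lem:Zlattice}
The module $\sum_{i=0}^3\Lambda L^{-i}\omega_i$ is independent of the gauge and is stable.
\end{lem}

\begin{proof}
From $R^{\bA}(z)^*=(1-\mf b(-z))(1-\mf a(-z))$ we find
\begin{align*}
\omega_0&=\varphi_0,&\omega_2&=\varphi_2+zE_{\varphi\varphi}\varphi_1-z^2E_{\varphi\psi}\varphi_0,\\
\omega_1&=\varphi_1+zE_\psi\varphi_0,&\omega_3&=\varphi_3+zE_\psi\omega_2+z^2E_{\varphi\psi}\varphi_1-z^3E_{\psi\psi}\varphi_0 .
\end{align*}
Write $\omega_i^\circ$ for these vectors in the zero gauge. Substituting the propagators gives
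\begin{gather*}
\omega_1=\omega_1^\circ+zc_{11}\omega_0,\qquad\omega_2=\omega_2^\circ+zc_{12}\omega_1^\circ-z^2c_2\omega_0,\\
\omega_3=\omega_3^\circ+zc_{11}\omega_2+z^2c_2\omega_1^\circ-z^3c_3\omega_0 .
\end{gather*}
By the degree conditions on the gauge, the $L^{-i}\omega_i$ and $L^{-i}\omega_i^\circ$ differ by a unitriangular matrix over $\Lambda$. So we may take the zero gauge.

On $Z$ we have $\nabla^F=zD+I_{11}H*_\tau$. The identity $P_{0,3}=1$ says that $I_{11}H*_\tau$ sends $\varphi_i$ to $\varphi_{i+1}$, where $\varphi_4=0$. Also $D$ multiplies $\varphi_0,\dots,\varphi_3$ by $B$, $A+B$, $-X-A-B$, $-X-B$. Hence $\nabla^F\omega_0=\omega_1$, $\nabla^F\omega_1=\omega_2$, and
\begin{align*}
\nabla^F\omega_2&=\varphi_3+z(B-X)\varphi_2+z^2(A_2+3AB+3B_2)\varphi_1+z^3B_3\varphi_0\\
&=\omega_3-zX\omega_2-r_0z^2X\omega_1,
\end{align*}
where the second line uses~\eqref{eq:g0}. Theorem~\ref{thm:mirror} and~\eqref{eq:rec} give $(\nabla^F)^4\varphi_0=rq\,\msc P(\nabla^F)\varphi_0$. Using $DX=X-X^2$, this becomes
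\[ \nabla^F\omega_3=-zX\omega_3-r_1z^4X\omega_0 . \]
These four formulas and~\eqref{eq:DL} show that the module is stable.
\end{proof}

The next lemma is a recursion of the kind studied by Zagier and Zinger~\cite{zz}.

\begin{lem}\label{lem:ptlattice}
If $\ell=1$, then $\Lambda\bar1_\alpha$ is stable and contains $R^*1|_{\pt_\alpha}$. Moreover $R(0)^*1|_{\pt_\alpha}=\bar1_\alpha$.
\end{lem}

\begin{proof}
Here $\Phi(p)=p^N+1$. At $\pt_\alpha$ the operator $\nabla^F$ is $\vartheta=zD+\mu$, where $\mu=\xi+D\tau|_{\pt_\alpha}$ and $\xi=-t_\alpha$. Note that $\xi^N=-1$. By~\eqref{eq:pf} and~\eqref{eq:intertwine}, the series $\rho=R^*1|_{\pt_\alpha}=1+O(q)$ is killed by
\[ \vartheta^{N+4}+L^N\vartheta^4+L^NX\bigl(2z\vartheta^3+(1+r_0)z^2\vartheta^2+r_0z^3\vartheta+r_1z^4\bigr). \]
Setting $z=0$ gives $\mu^N=-L^N$, so $\mu=\xi L$.

Put $\Theta=L\frac d{dL}$. Then $D=X\Theta/N$, $\Theta L=L(\Theta+1)$, and $\Theta Y=Y(\Theta-N)$. It follows that for $j\ge1$ the $z^j$-coefficient of the operator has the form $L^{N+4-j}X\msc D_j$, with $\msc D_j\in\sum_{i=0}^{j-1}Y^i\,\C[\Theta]$. The expansion
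\[ \vartheta^s=(\xi L)^s+z(\xi L)^{s-1}\frac XN\Bigl(s\Theta+\binom s2\Bigr)+O(z^2) \]
gives $\msc D_1=-\xi^3\bigl(\Theta+\frac{N+3}2\bigr)$. Write $\rho=L^{-(N+3)/2}\sum\sigma_mz^m$. The equation becomes
\[ \Theta\sigma_m=\sum_{j=1}^mL^{-j}\msc D'_j\sigma_{m-j},\qquad\msc D'_j\in\sum_{i=0}^jY^i\,\C[\Theta]. \]
Thus $\sigma_0=1$. By induction, the right side is a polynomial in $L^{-1}$ of degree at most $(N+1)m$ with no constant term. Integrating shows that $\sigma_m$ is a polynomial in $L^{-1}$ with the same degree bound.
\end{proof}

\begin{cor}\label{cor:entries}
Modulo $z^{\nu-3}$, the $\bar\varphi_i$-coordinates of $\tilde R^{-1}\bar p_j$ lie in $\Lambda$. If $\ell=1$, so do the $\bar1_\alpha$-coordinates. For $j\le3$ we have $\tilde R(0)^{-1}\bar p_j|_Z=\bar\varphi_j$.
\end{cor}

\begin{proof}
Put $h_j=L^{-j}\nabla^j1$. By~\eqref{eq:DL} and Lemma~\ref{lem:powers},
\[ h_{j+1}=\Bigl(L^{-1}\nabla+\frac jN\frac{zX}L\Bigr)h_j,\qquad\bar p_j=h_j+\frac Xr\sum_{m\ge1}\lambda_{j,m}\Bigl(\frac zL\Bigr)^mh_{j-N-m}. \]
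So by~\eqref{eq:intertwine}, a stable module that contains a component of $R^*1$ contains the same component of every $R^*\bar p_j$. Apply this to the module of Lemma~\ref{lem:Zlattice} modulo $z^{\nu-3}$, using Lemma~\ref{lem:Zblock}, and to the modules of Lemma~\ref{lem:ptlattice}. The first two claims follow, because $R^*=(R^{\bA}\oplus1)^*\tilde R^*$ and $\tilde R(z)^{-1}=\tilde R(-z)^*$. The last claim is~\eqref{eq:intertwine} at $z=0$.
\end{proof}

\subsection{Polynomiality of the $\bA$ theory}

Let $f=\langle\varphi_{j_1}\psi^{b_1},\dots,\varphi_{j_n}\psi^{b_n}\rangle_g^{\bA}$ be nonzero, of dimension $\delta\ge0$. This series does not depend on $N$ or on the weights, so we may choose them freely.

\begin{lem}[The pole at $q=1/r$]\label{lem:conifold}
If $N>\delta+3$, then $f\in L^{-N\delta}\,\C[L]$.
\end{lem}

\begin{proof}
Use weights of type $(N,1)$, and put $\msc F_m=L^{-(N+1)m}\C[L]$. We prove $L^{-\delta}f\in\msc F_\delta$ by induction on $\delta$, for all $g$ and $n$ at once.

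Evaluate~\eqref{eq:master} on the insertions $\bar p_{j_i}\psi^{b_i}=L^{-j_i}p^{j_i}\psi^{b_i}$. By Lemma~\ref{lem:poly}, the left side is a polynomial in $q=(1-L^N)/r$ times
\[ L^{-(N+3)(g-1)-|\bj|}=L^{-N(g-1)-\delta}. \]
Since $\delta\ge\max(0,3g-3)\ge g-1$, the left side lies in $\msc F_\delta$.

On the right side, \eqref{eq:count} shows that only orders at most $\delta<N-3$ occur. By Corollary~\ref{cor:entries}, the isometry $\tilde R(0)$ has a constant matrix, so the pairing is constant in the basis $\bar p_j$ too. The same corollary now shows that every leg, edge, or extra leg coefficient of order $m$ lies in $\msc F_m$. A vertex at $\pt_\alpha$ with insertions $\bar1_\alpha$ contributes a Hodge integral independent of $q$. Indeed, by Lemma~\ref{lem:ptlattice} its factors $\kappa^{g_v-1}$, $L^{(N+3)(2g_v-2+n_v)/2}$, and $L^{-(N+3)n_v/2}$ multiply to a constant.

In a nonzero term of positive total order, every vertex has $0\le\delta_v<\delta$. So this term lies in $\msc F_\delta$, by induction and~\eqref{eq:count}. A term of order zero has a single vertex and no edges or extra legs. It is a constant if the vertex is at a point, and it is $L^{-\delta}f$ if the vertex is at $Z$. Hence $L^{-\delta}f\in\msc F_\delta$.
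\end{proof}

For the second bound we invert~\eqref{eq:master}. Only the restriction of $\tilde R$ to $H^*(Z)$ will matter, because we can complete it to an $R$-matrix by the classical formula for intertwining two projections~\cite[Chapter I]{kato}.

\begin{lem}[The growth at $q=\infty$]\label{lem:infinity}
If $\nu>\delta+3$ and $N=\nu(g+1)$, then $f\in L^{N-1}\,\C[L^{-1}]$.
\end{lem}

\begin{proof}
By the dilaton equation we may assume $n\ge1$. Use weights of type $(\nu,g+1)$, and put $\msc O=\C[L^{-1}]$. By Lemma~\ref{lem:powers}, the $\bar p_j$ and the $L^{-j}p^j$ span the same $\msc O$-module. By~\eqref{eq:pairing}, the rescaled pairing on this module is $\msc O$-valued and perfect. By Lemma~\ref{lem:chain},
\begin{equation}\label{eq:vertex}
\text{every genus $h$ correlator of $\hat\Omega^M$ on this module lies in }L^{\nu h}\msc O .
\end{equation}

Let $\iota(z)$ be the restriction of $\tilde R(z)$ to $H^*(Z)$, and let $\iota_0=\iota(0)$. Then $\iota^\dagger\iota=1$, and $\iota^\dagger$ is the $Z$-component of $\tilde R^{-1}$. By Corollary~\ref{cor:entries}, $\iota^\dagger$ has entries in $\msc O[[z]]$ modulo $z^{\nu-3}$. Since the pairings are perfect, so does $\iota$. Define
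\[ G=\iota\iota_0^\dagger+(1-\iota\iota^\dagger)(1-\iota_0\iota_0^\dagger)=1+O(z),\qquad U=G\,(G^\dagger G)^{-1/2}, \]
using the binomial series. Then $U^\dagger U=1$, and $U$ has entries in $\msc O[[z]]$ modulo $z^{\nu-3}$. From $G\iota_0=\iota$ and $G^\dagger\iota=\iota_0$ we get $U\iota_0=\iota$.

Thus the symplectic operator $\tilde R(0)^{-1}U^{-1}\tilde R$ is the identity on $H^*(Z)$. It therefore preserves the orthogonal complement of $H^*(Z)$, and its action leaves the summand $\hat\Omega^{\bA}$ unchanged. Acting on~\eqref{eq:master} by $U^{-1}$, and using $n\ge1$ to exclude the other summands, we obtain
\[ \hat\Omega^{\bA}_{g,n}(\bar\varphi_{j_1},\dots,\bar\varphi_{j_n})=(U^{-1}.\hat\Omega^M)_{g,n}(\iota_0\bar\varphi_{j_1},\dots,\iota_0\bar\varphi_{j_n}). \]
Integrate against $\prod\psi_i^{b_i}$ and expand the right side over graphs. Only orders at most $\delta<\nu-3$ occur, so all decorations have coefficients in $\msc O$. The genera of the vertices add up to at most $g$, so~\eqref{eq:vertex} gives $L^{-\delta}f\in L^{\nu g}\msc O$. Finally, $\nu g+\delta<N$.
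\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Choose $N$ as in Lemma~\ref{lem:infinity}. That lemma writes $f$ as a finite linear combination of powers $Y^s$ with $s\in\frac1N\Z$ and $s>-1$. Lemma~\ref{lem:conifold}, applied with $N+1$, writes $f$ as a finite linear combination of powers $Y^s$ with $s\in\frac1{N+1}\Z$ and $s\le\delta$. Distinct powers of $Y$ are linearly independent, so only integers $0\le s\le\delta$ occur. Since $f\in\Q[[q]]$ and $X=1-Y$, we conclude that $f\in\Q[X]_\delta$.
\end{proof}

\section{The B-model Feynman rule}\label{sec:B}

Let $\Omega$ be a CohFT with the same state space, pairing, and unit as $\bar\Omega^Z$, whose correlators obey~\eqref{eq:hom}. For $\mathbf s=\sum s_{jb}\varphi_j\psi^b$, put
\[ \msc A_\Omega(\mathbf s)=\exp\sum_{2g-2+n>0}\frac{\hbar^{g-1}}{n!}\langle\mathbf s,\dots,\mathbf s\rangle_{g,n}. \]
Write $\partial_{jb}=\partial/\partial s_{jb}$, $x=s_{10}$, and $y=s_{01}$. Define
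\begin{gather*}
\msc Z_\Omega(x,y)=(1-y)\,\msc A_\Omega(x\varphi_1+y\varphi_0\psi),\\
\Delta=\tfrac12E_{\varphi\varphi}\partial_x^2+E_{\varphi\psi}\partial_x\partial_y+\tfrac12E_{\psi\psi}\partial_y^2 .
\end{gather*}
All series are completed for the grading $\deg\hbar=2$, $\deg s_{jb}=1$. Each homogeneous part of $\msc Z_\Omega$ is a polynomial in $x,y,\hbar^{\pm1}$.

\begin{lem}\label{lem:AB}
We have $\msc Z_{e^{\mf b}.\Omega}=e^{\hbar\Delta}\msc Z_\Omega$ and $\msc Z_{e^{\mf a}.\Omega}(x,y)=\msc Z_\Omega(x,y-E_\psi x)$.
\end{lem}

\begin{proof}
The flows of $\mf a$ and $\mf b$ preserve our class of CohFTs. So it suffices to show that their infinitesimal actions on $\msc Z=\msc Z_\Omega$ are $-E_\psi x\partial_y$ and $\hbar\Delta$.

To first order, \eqref{eq:action} says that $\mf r\in\{\mf a,\mf b\}$ changes $\mathbf s$ by $-\mf r\mathbf s$ and adds one edge carrying
\[ \frac1{\psi+\psi'}\sum_i\bigl(\mf r(\psi)\varphi_i\otimes\varphi_{3-i}+\varphi_i\otimes\mf r(\psi')\varphi_{3-i}\bigr). \]
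There are no extra legs, since $\mf r\varphi_0=0$. On the $(x,y)$-plane, the variations of $\msc A=\msc A_\Omega$ are therefore
\begin{align*}
\mf a\cdot\msc A&=E_\psi\bigl(-x\partial_y+\hbar\,\partial_{00}\partial_{20}\bigr)\msc A,\\
\mf b\cdot\msc A&=\hbar\bigl(\Delta-E_{\varphi\psi}\partial_{00}\partial_{11}-E_{\psi\psi}\partial_{00}\partial_{02}\bigr)\msc A .
\end{align*}
By~\eqref{eq:hom} we have $\langle\varphi_0\rangle_{1,1}=0$, so the string equation is
\[ \partial_{00}\msc A=\Bigl(\frac{s_{00}s_{30}+s_{10}s_{20}}\hbar+\sum_{j,b}s_{j,b+1}\partial_{jb}\Bigr)\msc A . \]
Differentiate it in $s_{20}$, $s_{11}$, and $s_{02}$, and restrict to the plane. This gives
\[ \hbar\,\partial_{00}\partial_{20}\msc A=\frac{x\msc A}{1-y},\qquad\partial_{00}\partial_{11}\msc A=\frac{\partial_x\msc A}{1-y},\qquad\partial_{00}\partial_{02}\msc A=\frac{\partial_y\msc A}{1-y}. \]
Substituting these and using the Leibniz rule, we get
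\[ (1-y)\,\mf a\cdot\msc A=-E_\psi x\,\partial_y\msc Z,\qquad(1-y)\,\mf b\cdot\msc A=\hbar\Delta\msc Z.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $P(x,y)=\sum\hbar^{g-1}\frac{x^my^n}{m!\,n!}P_{g,m,n}$, and form $f^{\bB}(x,y)$ in the same way. By Wick's theorem, the definition of $f^{\bB}_{g,m,n}$ is equivalent to
\begin{equation}\label{eq:wick}
e^{f^{\bB}(x,y)}=\bigl(e^{\hbar\Delta}e^P\bigr)(x,y-E_\psi x).
\end{equation}
By the divisor and dilaton equations, the correlator of $\bar\Omega^Z$ with insertions $\varphi_1^{\otimes m},(\varphi_0\psi)^{\otimes n}$ is $P_{g,m,n}+\delta_{g,1}\delta_{m,0}(n-1)!$. Since $\sum_{n\geq1}y^n/n=-\log(1-y)$, this says that $e^P=\msc Z_{\bar\Omega^Z}$. Now Lemma~\ref{lem:AB} turns~\eqref{eq:wick} into $e^{f^{\bB}}=\msc Z_{\Omega^{\bA}}$. In other words,
\[ f^{\bB}_{g,m,n}=\bigl\langle\varphi_1^{\otimes m},(\varphi_0\psi)^{\otimes n}\bigr\rangle^{\bA}_g-\delta_{g,1}\delta_{m,0}(n-1)! . \]
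The correlator has dimension $3g-3+m$, so Theorem~\ref{thm:A} completes the proof.
\end{proof}

\section{Anomaly equations}\label{sec:hae}

\begin{proof}[Proof of Corollary~\ref{cor:hae}]
We argue as in~\cite{cgl3,lei2}. In the zero gauge, inverting~\eqref{eq:wick} gives
\[ e^{P(x,y)}=e^{-\hbar\Delta}\,e^{f^{\bB}(x,\,y+Bx)} . \]
By Theorem~\ref{thm:B}, this expresses each $P_{g,m}$ as a polynomial in $A,B,B_2,B_3,X$. The variable $A$ enters only through $E_{\varphi\varphi}$, so $\partial_Ae^P=-\frac\hbar2\partial_x^2e^P$. Dividing by $e^P$ and setting $x=y=0$ gives the first equation.

In the coordinates $x$ and $y'=y+Bx$, the three coefficients of $\Delta$ are
\[ E_{\varphi\varphi},\qquad E_{\varphi\psi}+BE_{\varphi\varphi},\qquad E_{\psi\psi}+2BE_{\varphi\psi}+B^2E_{\varphi\varphi}. \]
So $P_g=P_{g,0}$ is a polynomial in these three elements and $X$. The vector field in the second equation annihilates all four.
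\end{proof}

\end{document}
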